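\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\D}{\mathfrak D}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Dimension functions on the height spectrum]{Dimension Functions on the Height Spectrum: Level Sets, Continuity and Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

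\begin{abstract}
Let $M$ be a noncompact hyperbolic manifold of finite volume and dimension $n+1\ge2$. We study the Hausdorff dimension of the set of geodesic rays whose height in the cusps is at most $t$, and of the set of those whose height is exactly $t$. For the latter, Weil obtained the lower bound $n-1-O(1/t)$. We show that for large $t$ the two dimensions agree, are continuous and strictly increasing, and equal $n-\kappa e^{-nt}-2\kappa^2te^{-2nt}+O(e^{-2nt})$ with an explicit $\kappa$. For the asymptotic height we prove continuity of the first dimension on the whole real line. We also make Weil's bound for rays with a prescribed first excursion exponential. Finally, we apply the results to the approximation of complex numbers by imaginary quadratic fields.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Outline}
Let $M$ be a complete noncompact hyperbolic manifold of finite volume and dimension $n+1\ge2$, and let $\phi^s$ be the geodesic flow on its unit tangent bundle $SM$. The bounded geodesic rays in $M$ are the geometric counterpart of badly approximable numbers, and the heights which they reach in the cusps form a spectrum. Following Weil \cite{Weil}, we ask how many rays, in the sense of Hausdorff dimension, belong to a given height.

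For the modular surface the asymptotic height corresponds to the Lagrange value $k(x)=\limsup_{q\to\infty}(q\dist(qx,\Z))^{-1}$, and the following is known.
\begin{itemize}
\item[1.] The function $\lambda\mapsto\dim\{k\le\lambda\}$ is continuous (Moreira \cite{Moreira}).
\item[2.] On Hall's ray it is strictly increasing and equals $\dim\{k=\lambda\}$ (Moreira and Villamil \cite{MV}).
\item[3.] The numbers with partial quotients at most $N$ form a set of dimension
\[
1-\frac{6}{\pi^2N}-\frac{72\log N}{\pi^4N^2}+O(N^{-2})\qquad\text{(Hensley \cite{Hensley}).}
\]
\end{itemize}
The proofs of these results rest on continued fractions. Our purpose is to establish all three properties for every $M$, in every dimension. The results are stated in Section \ref{Results}, an arithmetic application and some discussion follow in Section \ref{Applications}, and the proofs of the theorems are given in Section \ref{Proofs}.

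\subsection{Bounded geodesic rays in cusped manifolds}\label{Results}
Let $H_0\subset M$ be a union of disjoint closed embedded horoball neighborhoods, one for each cusp. The \emph{height function} $\beta$ is the signed distance to $\partial H_0$, positive inside $H_0$. For $v\in SM$ we write $\beta(v)$ for its value at the footpoint. Let $SH_0^+$ be the $n$-dimensional manifold of unit normal vectors to $\partial H_0$ pointing out of $H_0$. The \emph{height} and the \emph{asymptotic height} of $v$ are
\[
\cH(v)=\sup_{s\ge0}\beta(\phi^sv),\qquad \cH^+(v)=\limsup_{s\to\infty}\beta(\phi^sv).
\]
With $v$ ranging over $SH_0^+$, and with $\dim\emptyset=0$, they define four \emph{dimension functions}
\begin{align*}
\D(t)&=\dim\{\cH\le t\},& \D^0(t)&=\dim\{\cH=t\},\\
\D_+(t)&=\dim\{\cH^+\le t\},& \D_+^0(t)&=\dim\{\cH^+=t\}.
\end{align*}

\subsubsection{Level sets and asymptotics}
When $M$ has one cusp, Weil \cite{WeilJ,Weil} proved for large $t$ that
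\begin{equation}\label{old}
n-\frac{k}{te^{nt/2}}\le\D(t)\le n-\frac{k'}{te^{2nt}},\qquad \D^0(t)\ge n-1-\frac{k''}{t}.
\end{equation}
The last bound quantifies the existence of a Hall ray, due to Schmidt and Sheingorn \cite{SS} for $n=1$ (see also \cite{AMU}) and to Parkkonen and Paulin \cite{PP} for $n\ge2$. A general theorem of Kleinbock and Mirzadeh \cite{KMi} improves the upper bound to $n-k'e^{-nt}/t$. For $n=1$, Marchese \cite{Marchese} found the first order term of $\D$ under an assumption on a Ford domain. Simmons \cite{Simmons} found the first order term in the related problem for systems of linear forms.

Our first theorem identifies $\D^0$ and gives its expansion to Hensley's precision. Let $\omega_n$ be the volume of the unit ball of $\R^n$, and put
\[
\kappa=\frac{\omega_n\vol(\partial H_0)}{\vol(S^n)\vol(M)}.
\]

\begin{theorem}\label{ThmLevel}
Let $n\ge1$. There is a height $t_0$ such that on $[t_0,\infty)$ the four functions $\D^0,\D,\D_+^0,\D_+$ coincide and are continuous and strictly increasing. Moreover,
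\begin{equation}\label{expansion}
\D^0(t)=\D(t)=n-\kappa e^{-nt}-2\kappa^2te^{-2nt}+O(e^{-2nt})\qquad(t\to\infty).
\end{equation}
\end{theorem}

The rays used for the last bound in \eqref{old} attain their height. Such rays lie on countably many $(n-1)$-spheres, so they cannot give more than $n-1$. The dimension in \eqref{expansion} is carried by rays which approach the height $t$ without reaching it. For the modular surface we have $\kappa=3/\pi^2$, and $2e^t=N$ turns \eqref{expansion} into Hensley's expression.

\subsubsection{The whole spectrum}
For $t\in\R$ let $h(t)$ be the topological entropy of the geodesic flow on the compact set
\[
\Lambda_t=\{v\in SM:\beta(\phi^sv)\le t\text{ for all }s\in\R\},
\]
with $h(t)=0$ if $\Lambda_t$ is empty.

\begin{theorem}\label{ThmCont}
Let $n\ge1$. The function $\D_+$ is continuous on all of $\R$, and for every $t$
\[
\D_+(t)=h(t)=\max_{s\le t}\D_+^0(s).
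\]
In particular, every number in $(0,n)$ is the dimension of a level set of $\cH^+$.
\end{theorem}

Besides \cite{Moreira}, continuity results of this kind are known for conservative horseshoes on surfaces and for generic geodesic flows on surfaces \cite{LMV,CMR}. There the unstable direction is one-dimensional. Theorem \ref{ThmCont} needs neither this nor any genericity.

\subsubsection{Prescribing the first excursion}
For $v\in SH_0^+$ let $h_1(v),h_2(v),\dots$ be the maximal heights of the successive excursions of its ray into $H_0$ at positive times, and let
\[
S(c_0,s_0)=\{v\in SH_0^+:h_1(v)=c_0,\ h_i(v)\le s_0\text{ for all }i\ge2\}.
\]
Theorem 1.1 of \cite{Weil} states that $\dim S(c_0,s_0)\ge n-1-k/s_0$, and a remark there gives $1-k/(s_0e^{s_0/2})$ for $n=2$.

\begin{theorem}\label{ThmFirst}
Let $n\ge2$. There are constants $k,s_*$ depending only on $n$ such that for all $c_0\ge0$ and $s_0\ge s_*$
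\[
\dim S(c_0,s_0)\ge n-1-ke^{-(n-1)s_0}.
\]
On the other hand, for each large $s_0$ and almost every $c_0$ we have $\dim S(c_0,s_0)\le\D(s_0)-1$.
\end{theorem}

The lower bound also holds, with the same proof, if $H_0$ is a neighborhood of a single cusp among several, as in \cite{Weil}.

\subsection{An application to Diophantine approximation and further discussion}\label{Applications}

\subsubsection{Imaginary quadratic fields}
Let $K$ be an imaginary quadratic field of class number one, with ring of integers $\cO_K$, discriminant $\Delta$ and $w$ units. For $z\in\C$ let $c(z)$ be the infimum of $|q|^2|z-p/q|$ over $p,q\in\cO_K$, $q\ne0$, and let $c^+(z)$ be the lower limit as $|q|\to\infty$.

\begin{corollary}
For small $\e>0$ the sets $\{c=\e\}$, $\{c\ge\e\}$, $\{c^+=\e\}$ and $\{c^+\ge\e\}$ have the same dimension, which is
\[
2-\Theta\e^2-2\Theta^2\e^4\log(1/\e)+O(\e^4),\qquad\Theta=\frac{4\pi^2}{w|\Delta|\zeta_K(2)}.
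\]
The dimension of $\{c^+\ge\e\}$ is continuous in $\e$ on all of $(0,\infty)$.
\end{corollary}

\begin{proof}
The horoballs of diameter $|q|^{-2}$ at the reduced fractions $p/q$, together with the horoball of height $1$ at $\infty$, have disjoint interiors and are permuted by $PSL(2,\cO_K)$. We shrink them slightly, which only translates $t$, and pass to a torsion-free subgroup of finite index, which does not change $\kappa$. By \eqref{busemann} below, $\e$ corresponds to $t=-\log(2\e)$ for the original horoballs. The cusp cross-section of the Bianchi orbifold has area $|\Delta|^{1/2}/w$, and its volume is $|\Delta|^{3/2}\zeta_K(2)/4\pi^2$ by Humbert's formula \cite{EGM}. Hence $\kappa=\Theta/4$, and Theorems \ref{ThmLevel} and \ref{ThmCont} apply.
\end{proof}

\subsubsection{Some discussion}
\begin{itemize}
\item[1.] For the cusp obstacle, Theorems \ref{ThmLevel} and \ref{ThmCont} answer questions raised in \cite[Section 1.3]{Weil} about continuity, matching bounds, and upper bounds for $\D_+$. We do not treat the other obstacles considered there. The analogous question on level sets for simultaneous approximation is raised in \cite{CWZ}.
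\item[2.] The threshold $t_0$ cannot be dropped. For covers of the modular surface, a gap of the Lagrange spectrum gives an interval on which $\D_+$ is constant and the level sets of $\cH^+$ are empty. We do not know whether $\D=\D_+$ on all of $[0,\infty)$.
\item[3.] The two bounds in Theorem \ref{ThmFirst} do not match. The second shows that the exponent $n-1$ in $e^{-(n-1)s_0}$ cannot be raised beyond $n$. We have not been able to decide whether it can be raised to $n$.
\end{itemize}

\section{Proofs}\label{Proofs}
Section \ref{Background} fixes the notation and quotes the results we use, and Section \ref{Tools} contains two counting lemmas. Theorems \ref{ThmFirst} and \ref{ThmCont} are proved in Sections \ref{SecFirst} and \ref{SecCont}, and Theorem \ref{ThmLevel} in Sections \ref{SecAsymp} and \ref{SecLevel}.

Several ideas come from earlier work. Left continuity is obtained, as in \cite{Moreira}, from subsystems of strictly smaller height, which we build by Katok's method \cite{Katok}. Moreira's argument uses the order of the real line. We replace it by Proposition \ref{margin}, which rests on a decay estimate in the spirit of \cite{KLW}. The idea of connecting sets of large dimension to a fixed low part of the system is from \cite{MV}. Lemma \ref{removal} is a variant of the method of Peres and Schlag \cite{PS}, and the use of exponential mixing for dimension estimates follows \cite{KM,BK,Simmons}.

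\subsection{Background and notation}\label{Background}
Write $M=\HH^{n+1}/\Gamma$. The set $H_0$ lifts to disjoint horoballs $C_p=\{\beta_p\ge0\}$, where $p$ runs over the parabolic points and $\beta_p$ is a Busemann function. Then $\beta=\max_p\beta_p$, and $\beta_p+\beta_q\le0$ for $p\ne q$. The function $\beta$ is $1$-Lipschitz and proper on $M$.

Let $W(v)$ be the strong unstable leaf of $v$ with its flat metric, $W_r(v)$ its closed $r$-ball about $v$, and $W^s_r(v)=-W_r(-v)$. We lift $W(v)$ to the upper half-space as the family of downward vectors $v_x$ at the points $(x,1)$, $x\in\R^n$. Thus $\phi^sv_x$ has footpoint $(x,e^{-s})$. The components of $SH_0^+$ are such leaves, with $C_\infty=\{y\ge1\}$. If $C_p$ has Euclidean diameter $d_p$, then
\begin{equation}\label{busemann}
\beta_p(x,y)=\log\frac{d_py}{|x-p|^2+y^2},\qquad \max_y\beta_p(x,y)=\log\frac{d_p}{2|x-p|},
\end{equation}
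the maximum being attained at $y=|x-p|$. Disjointness of the horoballs gives
\begin{equation}\label{sep}
|p-q|^2\ge d_pd_q\qquad(p\ne q).
\end{equation}
So the geodesic of $v_x$ enters $\{\beta_p>t\}$ exactly when $x$ lies in the \emph{hole} $B_p(t)$, the open ball about $p$ of radius $R_p=d_pe^{-t}/2$. Since $\cH^+(v)$ depends only on the endpoint of $v$ at infinity, its level and sublevel sets have the same dimension in every leaf.

Below, $\mu$ denotes an ergodic invariant probability measure with compact support, and $h(\mu)$ its entropy. We use the following known facts.

\begin{itemize}
\item[(A)] If $\Lambda_t\neq\emptyset$, then $h(t)=\max h(\mu)$ over the $\mu$ on $\Lambda_t$. This is the variational principle for an expansive flow \cite{FH}.

\item[(B)] Let $\rho>0$ be small and $a,\e>0$. For large $T$, every set of measure at least $a$ contains a $(T,\rho)$-separated subset with at least $e^{T(h(\mu)-\e)}$ elements \cite{Katok}. No limit $\rho\to0$ is needed, because a small Bowen ball is covered by boundedly many of any given smaller radius.

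\item[(C)] Fix $\tau\in[1,2]$ such that $\phi^\tau$ is ergodic. There is a measurable partition $\xi$, almost all of whose atoms are bounded subsets of unstable leaves, such that $\phi^{-\tau}\xi$ refines $\xi$ and the conditional measures have local dimension $h(\mu)$ almost everywhere \cite{LY,OP}. In particular, $\mu(X)=1$ implies $\dim(X\cap W(v))\ge h(\mu)$ for almost every $v$.

\item[(D)] A \emph{$\delta$-chain} is a sequence of orbit segments $\phi^{[0,T_i]}v_i$ with $T_i\ge1$ and $d(\phi^{T_i}v_i,v_{i+1})\le\delta$. There is $C_0$ such that, for small $\delta$, every $\delta$-chain is shadowed by an orbit: there are $w$ and times $\sigma_i$ with $|\sigma_{i+1}-\sigma_i-T_i|\le C_0\delta$ and
\[
d(\phi^{\sigma_i+s}w,\phi^sv_i)\le C_0\delta e^{-\min(|s|,|T_i-s|)}\qquad(-1\le s\le T_i+1).
\]
If the chain begins with the whole past of $v$ and ends with the whole future of $u$, the orbit passes through $W_{C_0\delta}(v)$ and $W^s_{C_0\delta}(u)$. See \cite{Bowen,FH}.

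\item[(E)] Let $\mathsf m$ be the Liouville probability measure and $\beta^+=\max(\beta,0)$. There are $A_0,\delta_0,l>0$ such that for $s\ge0$, smooth $f$ supported in $W_n(v)$, and $\psi\in C_c^\infty(SM)$,
\[
\int_{W(v)}f\cdot\psi\circ\phi^s=\int f\int\psi\,d\mathsf m+O\big(\|f\|_{C^l}\|\psi\|_{C^l}\,e^{A_0\beta^+(v)-\delta_0s}\big).
\]
This follows from exponential mixing \cite{KM}; see \cite[Theorem 2.5]{KMi}. There $s$ must exceed a constant multiple of $1+\beta^+(v)$, and for smaller $s$ the estimate is trivial once $A_0$ is large.
\end{itemize}

\subsection{Two counting lemmas}\label{Tools}

\begin{lemma}\label{cover}
Given $t\in\R$ and $\e>0$, there is $t^*>t$ with the following property. If $A$ is a bounded subset of an unstable leaf, then $A_T=\{w\in A:\beta(\phi^sw)\le t^*\text{ for }0\le s\le T\}$ is covered by $O(e^{T(h(t)+\e)})$ balls of radius $e^{-T}$, with a constant independent of $T$.
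\end{lemma}

\begin{proof}
Fix $\rho$ much smaller than the injectivity radius on $\{\beta\le t+2\}$. For some $T_1$, the set $\Lambda_t$ is covered by at most $e^{T_1(h(t)+\e)}$ open $(T_1,\rho)$-Bowen balls. By compactness there are $t^*\in(t,t+1)$ and $T_2$ such that $w$ lies in one of them whenever $\beta(\phi^sw)\le t^*$ for $|s|\le T_2$. Cut $A$ into finitely many pieces of diameter $\rho e^{-T_2}$. Suppose that two vectors of $A_T$ in one piece visit the same Bowen balls at all times $T_2+jT_1\le T-T_2$. Then their orbits stay $O(\rho)$-close in $SM$, and hence in their common leaf, up to time $T-T_2$. So their distance is $O(e^{-T})$.
\end{proof}

A \emph{cube of generation $k$} is a closed dyadic subcube of $Q_0=[0,1]^m$ of side $2^{-k}$. We write $|\cdot|$ for Lebesgue measure.

\begin{lemma}\label{removal}
Let $L\ge1$ be an integer and $0<\alpha\le1/(6L)$. For $k\ge0$ let $G_k$ be a union of cubes of generation $k+L$, with $|G_k\cap Q|\le\alpha|Q|$ for every cube $Q$ of generation $k$. Let $S_k$ be the closure of $Q_0\setminus(G_0\cup\dots\cup G_k)$, with $S_k=Q_0$ for $k<0$, and let $S_\infty=\bigcap S_k$. Then
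\[
|S_k|\ge(1-3\alpha)|S_{k-1}|,\qquad S_\infty\neq\emptyset,\qquad\dim S_\infty\ge m+\log_2(1-3\alpha).
\]
\end{lemma}

\begin{proof}
We prove the first inequality even if, at step $k$, we also remove a union $E_k$ of cubes of generation $k$ with $|E_k|\le\alpha(1-3\alpha)^k$. The set $S_{k-L}$ is a union of cubes of generation $k$. By induction, $|S_{k-1}|\ge(1-3\alpha)^k$ and $|S_{k-L}|\le(1-3\alpha)^{-L}|S_{k-1}|\le2|S_{k-1}|$. Thus
\[
|S_{k-1}|-|S_k|\le\alpha|S_{k-L}|+|E_k|\le3\alpha|S_{k-1}|.
\]
By compactness the intersection is nonempty.

Let $d=m+\log_2(1-3\alpha)$, which we may assume positive. Suppose that the original $S_\infty$ is covered by sets $U_i$ of positive diameter with $\sum(\diam U_i)^d$ very small. Let $E_k$ consist of the cubes of generation $k$ which meet some $U_i$ with $2^{-k-1}<\diam U_i\le2^{-k}$. Then $|E_k|\le\alpha2^{-k(m-d)}=\alpha(1-3\alpha)^k$. The first part gives a point of $S_\infty$ outside every $U_i$, a contradiction.
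\end{proof}

Note that if $G_k$ consists of all cubes of generation $k+L$ which meet a given set, then $S_k$ is disjoint from that set.

\subsection{Proof of Theorem \ref{ThmFirst} (The first excursion)}\label{SecFirst}
In a component of $SH_0^+$ choose $p\neq\infty$ with $d_p$ maximal. Let $\Sigma$ be the sphere about $p$ of radius $\rho=d_pe^{-c_0}/2$. A vertical line meets a horoball $C_q$, if at all, in an interval with Euclidean midpoint at height $d_q/2$, and these intervals are disjoint. So for $x\in\Sigma$ the first excursion of $v_x$ is into $C_p$, and it has height $c_0$.

Suppose that $q\ne p$ and $B_q(s_0)$ meets $\Sigma$. By \eqref{sep}, $d_q\le|p-q|\le\rho+d_q/2$, so $d_q\le2\rho$. Put $q$ in class $k\ge0$ if $2^{-k}\rho<d_q\le2^{1-k}\rho$. The points of class $k$ are $2^{-k}\rho$-separated.

Fix a map $f:[0,1]^{n-1}\to\Sigma$ which multiplies distances by $\rho$ up to a factor depending only on $n$. The image of a cube of generation $k$ meets $O(1)$ holes of class $k$, and the preimage of each has diameter $O(2^{-k}e^{-s_0})$. Let $L=\lceil s_0/\log2\rceil$, and let $G_k$ consist of the cubes of generation $k+L$ which meet these preimages. For large $s_0$, Lemma \ref{removal} applies with $\alpha=O(e^{-(n-1)s_0})$. Since $v_x\in S(c_0,s_0)$ for $x\in f(S_\infty)$, the lower bound follows.

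Conversely, $S(c_0,s_0)$ is contained in the countable union over all $p$ of the sets $\{x:\cH^+(v_x)\le s_0,\ |x-p|=d_pe^{-c_0}/2\}$. By Eilenberg's inequality \cite[Theorem 7.7]{Mattila}, for almost every $c_0$ these have dimension at most $\max(\D_+(s_0)-1,0)$. For large $s_0$ this equals $\D(s_0)-1$ by Theorem \ref{ThmLevel}, whose proof does not use the present theorem. \qed

\subsection{Proof of Theorem \ref{ThmCont} (Continuity)}\label{SecCont}
Facts (A) and (C) give $\D_+\ge h$. Let $t^*$ be as in Lemma \ref{cover}. If $\cH^+(v)<t^*$, then the orbit of $v$ stays below $t^*$ from some integer time on. So the lemma and countable stability give $\D_+(t')\le h(t)+\e$ for all $t'<t^*$. Hence $\D_+=h$, and this function is right continuous. Left continuity rests on the following proposition.

\subsubsection{Typical geodesics keep a margin}

\begin{proposition}\label{margin}
Let $\mu$ be supported on $\Lambda_t$, with $h(\mu)>0$. For almost every $v$ there is $c>0$ such that
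\begin{equation}\label{free}
\beta(\phi^sv)\le t-ce^{-|s|}\qquad\text{for all }s\in\R.
\end{equation}
\end{proposition}

\begin{proof}
Reversing time, it suffices to treat $s\le0$. All holes are taken at level $t$, and constants may depend on $\mu$ and $t$.

\emph{Step 1: the span of the conditional measures.} With $\tau,\xi$ as in (C), put $b=e^\tau$ and $\xi_j=\phi^{-j\tau}\xi$ for $j\in\Z$. Let $V_j(v)\subset W(v)$ be the affine span of the support of the conditional measure $\mu_{\xi_j(v)}$. Almost surely $V_{j+1}(v)\subset V_j(v)$, and by invariance $\dim V_j$ has the same distribution for all $j$. Hence $V_j(v)=V(v)$ is independent of $j$. It contains $v$, and it is not a point because $h(\mu)>0$.

Call $j$ \emph{good} for $v$ if $\diam\xi_j(v)\le b^{-j}/\eta$ and
\[
\mu_{\xi_j(v)}\{w:\dist(w,\Pi)>\eta b^{-j}\}\ge\eta\quad\text{for every affine hyperplane $\Pi$ of $V(v)$}.
\]
This depends only on the atom $\xi_j(v)$, and it holds if and only if $0$ is good for $\phi^{j\tau}v$. The support of $\mu_{\xi(v)}$ contains an affine basis of $V(v)$, and no hyperplane is close to all points of this basis. So we can fix $\eta\in(0,1)$ such that $0$ is good with probability more than $1/2$.

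\emph{Step 2: decay near hyperplanes.} Fix an integer $n_0$ with $b^{-n_0}\le\eta^2/2$. Let $A$ be a typical atom of $\xi_i$, let $\Pi$ be any hyperplane of its span, let $j>i$, and let $Y$ be the slab $\{\dist(\cdot,\Pi)\le\eta b^{-j}/2\}$. We claim that for $r\ge1$
\begin{equation}\label{decay}
\mu_A\{w\in Y:\text{at least $rn_0$ integers in $[i,j]$ are good for }w\}\le(1-\eta)^{r-1}.
\end{equation}
Let $l_1(w)$ be the first good integer $\ge i$, and $l_{r+1}(w)$ the first one $\ge l_r(w)+n_0$. Let $E_r$ be the set of $w\in A$ such that $l_r\le j$ and $\xi_{l_r}(w)$ meets $Y$. It contains $E_{r+1}$ and the set in \eqref{decay}, and it is a disjoint union of atoms $\xi_{l_r}(w)$. If $w\in E_{r+1}$, then
\[
\dist(w,\Pi)\le\eta b^{-j}/2+b^{-l_{r+1}}/\eta\le\eta b^{-l_r}.
\]
As $l_r$ is good, $\mu_A(E_{r+1})\le(1-\eta)\mu_A(E_r)$. This proves \eqref{decay}.

\emph{Step 3: large holes are far away.} Call $v$ \emph{$N$-regular} if each of the intervals
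\[
I_1=[-N,-0.9N],\quad I_2=[-0.9N,-0.8N],\quad I_3=[-0.5N,-0.4N],\quad I_4=[-0.4N,-0.3N]
\]
contains at least $N/20$ good integers. By the ergodic theorem, almost every $v$ is $N$-regular for all large $N$. Let $Z_N$ be the set of $N$-regular $v\in\Lambda_t$ within distance $1$ of a hole $B_p\subset W(v)$ with $b^N\le R_p<b^{N+1}$. Let $p'$ be the orthogonal projection of $p$ to $V(v)$. For large $N$ we distinguish two cases.

Suppose that $|v-p'|\le b^{3N/4}$. Take a good $i\in I_1$, put $A=\xi_i(v)$ and $j=\lfloor-0.8N\rfloor$, and let $\Pi$ be a fixed hyperplane of $V(v)$ through $p'$. Then $v$ belongs to the set in \eqref{decay} with $r=\lfloor N/(20n_0)\rfloor$, by the good integers in $I_2$.

Suppose that $|v-p'|>b^{3N/4}$. Take a good $i\in I_3$, and put $A=\xi_i(v)$ and $j=\lfloor-0.3N\rfloor$. Fix one point $v'\in A\cap V(v)$ which falls under this case for the same hole. Both $v$ and $v'$ lie outside $B_p$ and within distance $1$ of it, and $\diam A=O(b^{N/2})$. Since $v-v'$ is parallel to $V(v)$,
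\[
2\langle v-v',v'-p'\rangle=|v-p|^2-|v'-p|^2-|v-v'|^2=O(b^N).
\]
So $v$ is within $O(b^{N/4})$ of the hyperplane of $V(v)$ through $v'$ orthogonal to $v'-p'$. Again $v$ belongs to the set in \eqref{decay} with the same $r$, now by the good integers in $I_4$.

In both cases the hyperplane depends only on $A$ and the hole. Since $\diam A=O(b^N)$, only $O(1)$ holes of the given size come within distance $1$ of $A$, by \eqref{sep}. Summing over $i$ and integrating over $A$ gives $\mu(Z_N)=O(N(1-\eta)^{N/(20n_0)})$. By the Borel--Cantelli lemma, almost every $v$ is within distance $1$ of only finitely many holes of radius at least $1/6$.

\emph{Step 4: conclusion.} If $\beta(\phi^{-s}v)=t$, then $v$ lies on the boundary of a hole of radius $e^s$. If orbits touching the height $t$ had positive measure, then by recurrence a set of positive measure would touch it at arbitrarily negative times, contrary to Step 3. So almost every $v$ lies on the boundary of no hole, and has distance at least some $c'>0$ from all holes of radius at least $1/6$.

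Place $v$ at $x=0$, so that $|p|\ge R_p$ for all $p$. Suppose that $s\ge0$ and $\beta_p(\phi^{-s}v)\ge t-1$. By \eqref{busemann}, $R_p^2+e^{2s}\le2eR_pe^s$, so $e^s/6\le R_p\le6e^s$. Therefore
\[
t-\beta_p(\phi^{-s}v)\ge\log(|p|/R_p)\ge\log(1+c'e^{-s}/6),
\]
which gives \eqref{free}.
\end{proof}

\subsubsection{Left continuity}
Let $h(t)>0$, and let $\mu$ be a measure on $\Lambda_t$ with $h(\mu)=h(t)$. Fix $c>0$ such that \eqref{free} holds on a set of positive measure. Fix $\rho$ as in (B), and $\delta$ much smaller than $c$ and $\rho$. Choose a set $U$ of positive measure and diameter at most $\delta$ on which \eqref{free} holds.

By ergodicity there are arbitrarily large $T$ with $\mu(U\cap\phi^{-T}U)\ge\mu(U)^2/2$. By (B), this intersection contains a $(T,\rho)$-separated set $E$ with $\#E\ge e^{T(h(t)-\e)}$. Every sequence $(v_i)\in E^\Z$ defines a $\delta$-chain with $T_i=T$. Both $v_i$ and $\phi^Tv_i$ satisfy \eqref{free}, so the shadowing orbit of (D) satisfies
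\[
\beta(\phi^{\sigma_i+s}w)\le t-(c-C_0\delta)e^{-\min(|s|,|T-s|)}\le t-\tfrac c2e^{-T/2}=:t'\qquad(-1\le s\le T+1).
\]
Thus $w\in\Lambda_{t'}$, and $t'<t$.

Normalize $\sigma_0=0$. There are at most $(2C_0+3)^k$ possibilities for the integers $\lfloor\sigma_i/\delta\rfloor$, $1\le i\le k$. If two sequences have the same integers and differ at an index $0\le i<k$, their orbits are $(k(T+C_0\delta)+1,\rho/2)$-separated. Hence
\[
h(t')\ge\frac{T(h(t)-\e)-\log(2C_0+3)}{T+C_0\delta}.
\]
As $T$ is arbitrarily large and $\e$ arbitrarily small, $h$ is left continuous at $t$.

\subsubsection{The running maximum}
We record the following observation.
\begin{equation}\label{top}
\begin{minipage}{0.85\textwidth}
If $h(s')<h(s)$ for all $s'<s$, and $\mu$ is a measure on $\Lambda_s$ with $h(\mu)=h(s)$, then $\cH^+=s$ almost everywhere.
\end{minipage}
\end{equation}
Indeed, almost everywhere $\cH^+$ equals $s'=\max_{\supp\mu}\beta$, and $\supp\mu\subset\Lambda_{s'}$ forces $s'=s$. If $h(t)>0$, apply \eqref{top} to the least $s$ with $h(s)=h(t)$. Then (C) gives $\D_+^0(s)=h(t)$. Finally, $h$ vanishes for very negative $t$ and tends to $n$ by Proposition \ref{asymp} below, so it takes every value in $(0,n)$. \qed

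\subsection{Proof of Theorem \ref{ThmLevel} (The asymptotic formula)}\label{SecAsymp}

\begin{proposition}\label{asymp}
Put $F(t)=n-\kappa e^{-nt}-2\kappa^2te^{-2nt}$. For large $t$,
\[
h(t)\ge F(t)-O(e^{-2nt})\qquad\text{and}\qquad\D(t)\le F(t)+O(e^{-2nt}).
\]
\end{proposition}

We work in a component of $SH_0^+$, so that $d_p\le1$ for all $p\ne\infty$. Implied constants depend only on $(M,H_0)$. Put
\[
P_k=\{p:2^{-k-1}<d_p\le2^{-k}\},\quad X_k=\bigcup_{p\in P_k}B_p(t),\quad a=\kappa e^{-nt}\log2,\quad u_0=\frac{2t}{\log2}.
\]
By \eqref{sep} the points of $P_k$ are $2^{-k-1}$-separated, so the holes in $X_k$ are disjoint. Each has measure comparable to $a2^{-nk}$.

\subsubsection{The distribution of the holes}

\begin{lemma}\label{density}
There is $\delta_1\in(0,1)$ such that every cube $Q\subset\R^n$ with center $z$ and side $r\ge2^{-k}$ satisfies $|X_k\cap Q|=O(a|Q|)$ and
\[
|X_k\cap Q|=a|Q|\big(1+O(e^{A_0\beta^+(z,r)}(2^kr)^{-\delta_1})\big).
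\]
\end{lemma}

\begin{proof}
The first bound follows from the separation. For a vector with footpoint in $H_0$, let $\vartheta$ be its angle with the gradient of $\beta$. Put $\zeta=\tan(\vartheta/2)$ and $\varrho=e^\beta(1+\zeta^2)$. For the downward vector at $(x,y)\in C_p$ we have $\zeta=|x-p|/y$ and $\varrho=d_p/y$. Let $\psi=\varrho^n$ where $\zeta\le1$ and $2<\varrho\le4$, and $\psi=0$ elsewhere on $SM$. These two conditions force $\beta>0$.

The volume element of $H_0$ is $e^{-n\beta}d\beta$ times that of $\partial H_0$. In stereographic coordinates $Z\in\R^n$, with $|Z|=\zeta$, the measure on the sphere of directions is $2^n(1+\zeta^2)^{-n}dZ$. Hence
\[
\int\psi\,d\mathsf m=\frac{2^n\vol(\partial H_0)}{\vol(S^n)\vol(M)}\int_{|Z|\le1}dZ\int_2^4\frac{d\varrho}{\varrho}=2^n\kappa\log2.
\]
For $e^{-s}=y=2^{-k-2}$, the function $\psi(\phi^sv_x)$ equals $(d_p/y)^n$ on the ball of radius $y$ about each $p\in P_k$, and vanishes elsewhere. This ball contributes $\omega_nd_p^n$ to the integral over $x$, while $|B_p(t)|=(e^{-t}/2)^n\omega_nd_p^n$. Discarding the $p$ near $\partial Q$, we get
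\[
|X_k\cap Q|=(e^{-t}/2)^n\Big(\int_Q\psi(\phi^sv_x)\,dx+O(2^{-k}r^{n-1})\Big).
\]
At time $-\log r$ the cube $Q$ becomes a unit cube about a vector of height $\beta(z,r)$, and the remaining time is $\log(2^{k+2}r)$. The function $\psi$ is bounded, compactly supported and piecewise smooth. Approximate it and the indicator function of the cube from above and below by smooth functions, at a scale which is a small power of $(2^kr)^{-1}$. Then (E) gives the claim.
\end{proof}

\begin{lemma}\label{pairs}
There is $\delta_2>0$ such that for $p\in P_i$ and $u\ge1$ the hole $B_p=B_p(t)$ meets $O(2^{n(i+u)}|B_p|)$ holes of $X_{i+u}$, and
\[
|X_{i+u}\cap B_p|=a|B_p|\big(\mathbf 1_{u>u_0}+O(2^{-\delta_2|u-u_0|}+e^{-t})\big).
\]
\end{lemma}

\begin{proof}
If $q\in P_{i+u}$ and $B_q$ meets $B_p$, then $d_pd_q\le(2R_p)^2$, that is, $d_q\le e^{-2t}d_p$. So there is no such $q$ when $u\le u_0-1$. If there is one, then $2^{-i-u}=O(R_p)$, and the first claim follows from the separation. This also proves the second claim for $u\le u_0$.

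Let $u>u_0$. Put $r=2^{-i}e^{-2t}$ and $\theta=2^{-\delta_2(u-u_0)}$, where $\delta_2=\delta_1/(2A_0+1)$, and tile $\R^n$ by cubes of side $r$. Note that $2^{i+u}r=2^{u-u_0}$, that $d_pr$ is comparable to $R_p^2$, and that $r/R_p=O(e^{-t})$.

Consider a cube contained in the shell $\theta R_p\le|x-p|<R_p$. By \eqref{busemann}, its center $z$ satisfies $-O(1)\le\beta_p(z,r)\le2\log(1/\theta)+O(1)$. Since $\beta_q\le-\beta_p$ for $q\ne p$, the upper bound holds for $\beta(z,r)$ as well. By Lemma \ref{density}, $X_{i+u}$ has density $a(1+O(\theta))$ in this cube. The other cubes meeting $B_p$ have total measure $O((\theta^n+e^{-t})|B_p|)$, and $X_{i+u}$ has density $O(a)$ in each.
\end{proof}

The first claim, applied twice, shows that for $i'<i<k$ and a cube $Q$ of side at least $2^{-i'}$,
\begin{equation}\label{triple}
|X_{i'}\cap X_i\cap X_k\cap Q|=O(a^3|Q|).
\end{equation}

\subsubsection{Proof of Proposition \ref{asymp}}
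Let $Q_0$ be any unit cube. Choose an integer $L_1=O(t)$, $L_1>u_0$, such that cubes of generation $k+L_1$ have diameter less than $e^{-3nt}R_p$ for all $p\in P_k$. Let $G_k$ consist of the cubes of generation $k+L_1$ which meet $X_k$. Then
\begin{equation}\label{sandwich}
X_k\cap Q_0\subset G_k\subset\bigcup_{p\in P_k}B_p(t-e^{-3nt}).
\end{equation}
So $G_k\setminus X_k$ has density $O(a^4)$ in every cube of generation at most $k$, and we may pass between $G_k$ and $X_k$ in the estimates below. Define $S_k$ as in Lemma \ref{removal}. That lemma gives
\begin{equation}\label{apriori}
\lambda_k:=1-|S_k|/|S_{k-1}|=O(a).
\end{equation}

For $j\ge0$ and $x\in S_j$ we have $\beta(x,y)\le t$ whenever $2^{-j}\le y\le1$, because only horoballs with $d_p\ge2^{-j}$ can contain $(x,y)$. Hence $S_j$ is a union of cubes of side $r=2^{-j-L_1}$ whose centers $z$ satisfy $\beta(z,r)\le t+L_1\log2=O(t)$. By Lemma \ref{density} there is an integer $L=O(t)$, $L>L_1$, such that
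\begin{equation}\label{single}
|G_i\cap S_j|=a|S_j|(1+O(a^3))\qquad(i\ge j+L).
\end{equation}
We take $L$ so large that also $2^{L_1-L}\le a^3$. Then the holes of $X_i$ which meet the boundary of one of these cubes $Q$ have total measure $O(a^4|Q|)$. Summing Lemma \ref{pairs} over the holes inside the cubes gives
\begin{equation}\label{double}
|G_{i+u}\cap G_i\cap S_j|=a^2|S_j|\big(\mathbf 1_{u>u_0}+O(2^{-\delta_2|u-u_0|}+e^{-t})\big)\qquad(i\ge j+L,\ u\ge1).
\end{equation}

Let $k\ge3L$. Up to null sets, $S_{k-1}$ arises from $S_{k-L}$ by removing the $G_i$ with $k-L<i<k$, and $S_{k-L}$ arises from $S_{k-2L}$ in the same way. By the Bonferroni inequalities,
\[
|G_k\cap S_{k-1}|=|G_k\cap S_{k-L}|-\sum_{k-L<i<k}|G_k\cap G_i\cap S_{k-2L}|+O(\Sigma),
\]
where $\Sigma$ is the sum of $|G_k\cap G_i\cap G_{i'}\cap S_{k-3L}|$ over $k-2L<i'<i<k$. By \eqref{triple}, $\Sigma=O(L^2a^3|S_{k-3L}|)$. By \eqref{apriori}, $|S_j|=(1+O(La))|S_{k-1}|$ for $k-3L\le j<k$. We insert \eqref{single} and \eqref{double}, and use that $Le^{-t}$ and $L^2a$ are bounded:
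\begin{equation}\label{recursion}
\lambda_k=a\,\frac{|S_{k-L}|}{|S_{k-1}|}-(L-u_0)a^2+O(a^2).
\end{equation}
This first shows that $\lambda_k=a+O(La^2)$. For $k\ge4L$ it follows that $|S_{k-L}|/|S_{k-1}|=1+La+O(a)$. Substituting this back into \eqref{recursion} yields
\[
\lambda_k=a+u_0a^2+O(a^2).
\]
Consequently all limit points of $n+k^{-1}\log_2|S_k|$ are equal to
\[
n-\frac{a+u_0a^2}{\log2}+O(a^2)=F(t)+O(e^{-2nt}).
\]

The orbits starting in $S_k$ stay at height at most $t$ up to time $k\log2$. So Lemma \ref{cover} gives $|S_k|=O_{t,\e}(2^{k(h(t)+\e-n)})$, which proves the lower bound for $h(t)$. By \eqref{sandwich}, $S_\infty$ contains every $x\in Q_0$ with $\cH(v_x)\le t-e^{-3nt}$. Also $S_k$ consists of $2^{n(k+L_1)}|S_k|$ cubes of generation $k+L_1$. Since finitely many unit cubes cover $SH_0^+$, we get $\D(t-e^{-3nt})\le F(t)+O(e^{-2nt})$. The shift of the argument changes $F$ by $O(e^{-4nt})$. \qed

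\subsection{Proof of Theorem \ref{ThmLevel} (Level sets)}\label{SecLevel}

\subsubsection{Connecting orbits}
Call $v$ \emph{$t$-clear} if $\beta(\phi^sw)\le t$ for all $w\in W_1(v)$ and $s\le0$.

\begin{lemma}\label{porous}
There is $\e_0>0$ such that, if $\mu$ is supported on $\Lambda_t$ and $h(\mu)>n-\e_0$, then almost every orbit contains a $t$-clear vector, and also a vector whose opposite is $t$-clear.
\end{lemma}

\begin{proof}
Let $X$ be the invariant set of vectors in $\Lambda_t$ whose orbit contains no $t$-clear vector. In any leaf, let $v_x\in X$ and $r>0$. Since $\phi^{-\log r}v_x$ is not $t$-clear, $\beta_p(x',y)>t$ for some $p\neq\infty$, $|x'-x|\le r$ and $y\ge r$. Then $x'\in B_p(t)$, and $2R_p\ge y\ge r$ by \eqref{busemann}. So the ball of radius $2r$ about $x$ contains a ball of radius $r/2$ disjoint from $X$.

It follows that, for some $N=N(n)$, every cube in a leaf has one of its $N^n$ equal subcubes disjoint from $X$. Hence $X$ meets every leaf in dimension at most $\log(N^n-1)/\log N=:n-\e_0$. By (C) and ergodicity, $\mu(X)=0$. The second assertion follows by reversing time.
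\end{proof}

\begin{lemma}\label{connect}
For every compact $K\subset SM$ there is $t_K$ with the following property. If $t\ge t_K$, $v$ is $t$-clear and $u\in K$, then there are $w\in W_1(v)$ and $T\ge0$ such that $\phi^Tw\in W^s_1(u)$ and $\beta(\phi^sw)\le t$ for all $s\le T$.
\end{lemma}

\begin{proof}
Let $t\ge1$. We first find $\sigma\ge0$ and $v'$ with $\beta(v')\le1$, such that $\phi^{-\sigma}W_{1/4}(v')\subset W_1(v)$ and all vectors in $W_{1/4}(v')$ have past heights at most $t$. If $\beta(v)\le1$, take $v'=v$.

Otherwise place $v$ at $x=0$. Then $\beta_p(0,1)>1$ for some $p$, and $p\ne\infty$ because $v$ is $t$-clear. Choose $x_0$ with $|x_0|=3/4$ in the direction opposite to $p$, and let $|x-x_0|\le1/4$. Then $|x-p|\ge|p|+1/2$. If $|p|\le1$, then $\log d_p=\beta_p(p,1)\le t$, so $\beta_p\le t$ along the whole geodesic of $v_x$, by \eqref{busemann}. If $|p|>1$, then $\beta_p(\phi^sv_x)$ decreases for $s\ge0$, and the same conclusion holds. Let $\sigma>0$ be the time at which the orbit of $v_{x_0}$ leaves $C_p$, and put $v'=\phi^\sigma v_{x_0}$. If $|x-x_0|\le e^{-\sigma}/4$ and $0\le s\le\sigma$, then $\beta_p(\phi^sv_x)\ge-1/4$, so $\beta_q(\phi^sv_x)\le1/4$ for all $q\neq p$. Thus $v'$ has the required properties.

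Now cover $K\cup\{\beta\le1\}$ by finitely many small open sets. By transitivity of the geodesic flow, each ordered pair of them is joined by an orbit segment of length at least $1$. Apply (D) to the past of $v'$, one of these segments, and the future of $u$. We obtain an orbit going from $W_{1/4}(v')$ to $W_1^s(u)$ in time at most some $T_K$. Its height in between is at most $t_K:=T_K+2$.
\end{proof}

The next lemma is a form of the existence of a Hall ray.

\begin{lemma}\label{hall}
There is $t_1>0$ such that for every $t\ge t_1$ some $g\in SM$ satisfies $\max_s\beta(\phi^sg)=t$ and $\beta(\phi^sg)\le t_1$ for all large $|s|$.
\end{lemma}

\begin{proof}
Use the coordinates of Section \ref{SecAsymp}, and fix $z\in\R^n$ with $|z|=2e^t$. Given $s_1$, let $L=\lceil s_1/\log2\rceil$. Let $G_k$ consist of the cubes of generation $k+L$ which meet $B_p(s_1)$ or $B_p(s_1)-z$ for some $p\in P_k$. Lemma \ref{removal} applies with $\alpha=O(e^{-ns_1})$, for a large $s_1$ independent of $z$. So there is $x$ such that $x$ and $x+z$ lie in no hole $B_p(s_1)$.

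The geodesic from $x$ to $x+z$ stays within distance $1$ of the union of the vertical lines over its endpoints. Along it, therefore, $\beta_p\le t_1:=s_1+1$ for all $p\ne\infty$. The function $\beta_\infty=\log y$ has maximum $t$ on this geodesic and tends to $-\infty$ at both ends.
\end{proof}

Put $K=\{\beta\le t_1\}$. Fix $t_2\ge\max(t_K,t_1+1)$ with $h(t_2)>n-\e_0$, which is possible by Proposition \ref{asymp}.

\subsubsection{Strict monotonicity}

\begin{proposition}\label{strict}
If $t_2\le t'<t$, then $h(t')<h(t)$.
\end{proposition}

\begin{proof}
Let $\mu$ be a measure on $\Lambda_{t'}$ with $h(\mu)=h(t')$, fix $\bar v\in\supp\mu$, and put $t''=(t'+t)/2$. Fix $\rho<(t''-t')/10$ as in (B), and $\delta$ much smaller than $\rho$.

\emph{A loop of height $t''$.} Let $g$ be given by Lemma \ref{hall} for $t''$, with $\beta(\phi^sg)\le t_1$ for $|s|\ge T_0\ge1$. By Lemma \ref{porous}, $\supp\mu$ contains a $t'$-clear vector. Apply Lemma \ref{connect} to it and to $u=\phi^{-T_1}g$, with $T_1$ much larger than $T_0$. We obtain an orbit which is backward asymptotic to $\supp\mu$, and which has height at most $t'$ until it comes $\delta$-close to $\phi^{-T_0}g$. Reversing time, we obtain a similar orbit from near $\phi^{T_0}g$ back to $\supp\mu$. Join these two orbits to $\bar v$ by segments of an orbit dense in $\supp\mu$. The result is a $\delta$-chain of five segments which begins and ends within $\delta$ of $\bar v$ and has maximal height exactly $t''$. Call it the \emph{loop}, and let $\ell$ be its length.

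\emph{Inserting the loop.} Let $U$ be the $\delta$-ball about $\bar v$ and $\theta=\mu(U)/(20\ell)$. By the ergodic theorem and (B), for large $T$ there is a $(T,\rho)$-separated set $E\subset\supp\mu$ with $\#E\ge e^{T(h(t')-\e)}$, each of whose elements visits $U$ at $N=\lfloor\theta T\rfloor$ times in $[0,T]$ that are at least $10\ell$ apart. Fix such times for each $v\in E$.

Let $0<q<\theta$ and $k=\lfloor qT\rfloor$. For $v\in E$ and a set $J=\{j_1<\dots<j_k\}$ of its $N$ times, insert the loop into the full orbit of $v$ at each $j_i$. By (D) this $2\delta$-chain is shadowed by the orbit of some $w=w(v,J)\in\Lambda_t$. There are offsets $o_0=0$ and $o_i=o_{i-1}+\ell+O(\delta)$ such that $\phi^{s+o_i}w$ is $O(\delta)$-close to $\phi^sv$ for $j_i\le s\le j_{i+1}$, where $j_0=-\infty$ and $j_{k+1}=\infty$.

\emph{Counting.} Put $T'=T+k(\ell+1)$, and suppose that $w(v,J)$ lies in the $(T',\rho/10)$-Bowen ball about $z$. Then the height of the orbit of $z$ exceeds $(t'+t'')/2$ somewhere in each interval $[j_i+o_{i-1},j_i+o_i]$, and nowhere else in $[0,T']$. These intervals have length at most $2\ell$ and are at least $10\ell$ apart. So $z$ determines each $j_i+o_{i-1}$ to within $2\ell$. Given $z$, there are thus at most $C_1^k$ possibilities for the integers $\lfloor o_i/\delta\rfloor$ and $\lfloor j_i/\delta\rfloor$, where $C_1$ depends only on $\ell$ and $\delta$. These integers and $z$ determine the orbit of $v$ on $[0,T]$ to within $\rho/10+O(\delta)$. Hence they determine $v$, and then $J$.

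So at least $\#E\binom NkC_1^{-k}$ such Bowen balls are needed to cover $\Lambda_t$. Use $\binom Nk\ge(N/k)^k$, and let $T\to\infty$ and then $\e\to0$:
\[
h(t)\ge\frac{h(t')+q\log(\theta/(qC_1))}{1+q(\ell+1)}.
\]
For small $q$ the right side exceeds $h(t')$.
\end{proof}

\subsubsection{End of the proof}
Let $t\ge t_0:=t_2+1$, and let $\mu$ be a measure on $\Lambda_t$ with $h(\mu)=h(t)$. By Proposition \ref{strict} and \eqref{top}, $\cH^+=t$ almost everywhere. By Lemma \ref{porous}, almost every orbit contains a vector $v$ such that $-v$ is $t$-clear.

Apply Lemma \ref{connect} to $-v$ and a vector $u\in-SH_0^+\subset K$. The resulting vector $w'=-\phi^Tw$ lies in $W_1(-u)\subset SH_0^+$. It satisfies $\cH(w')\le t$, and its orbit is forward asymptotic to that of $v$. Thus $\cH(w')=\cH^+(w')=t$.

Let $Y\subset\partial_\infty\HH^{n+1}$ be the set of endpoints of all lifts of the rays in $\{w'\in SH_0^+:\cH(w')=\cH^+(w')=t\}$. It is a countable union of M\"obius images of lifts of this set, so it has the same dimension. We have shown that $Y$ contains the endpoints of the lifts of $\mu$-almost every vector. By (C), $\dim Y\ge h(t)$. Therefore
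\[
h(t)\le\dim Y\le\D^0(t)\le\D(t)\le\D_+(t)=h(t),\qquad h(t)\le\dim Y\le\D_+^0(t)\le\D_+(t).
\]
So all four dimension functions equal $h$ on $[t_0,\infty)$. They are continuous by Theorem \ref{ThmCont} and strictly increasing by Proposition \ref{strict}, and \eqref{expansion} follows from Proposition \ref{asymp}. \qed

\end{document}
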